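\documentclass{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{thmA}}
\newproof{potB}{Proof of Theorem \ref{thmB}}
\newproof{potC}{Proof of Theorem \ref{thmC}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\frob}{{\mathcal{F}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\PPP}{{\mathfrak{P}}}
\newcommand{\Xset}{{\mathcal{X}}}
\newcommand{\eHK}{e_{\mathrm{HK}}}

\begin{document}

\begin{frontmatter}
\title{Strongly semistable reduction in genus two. \\ A parity obstruction and Miyaoka's question}
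\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$X$ is a smooth projective curve over a number field $K$, and $V$ is a semistable vector bundle on $X$. Miyaoka asked in 1987 whether $V$ has strongly semistable reduction at infinitely many primes. For syzygy bundles this asks whether the Hilbert--Kunz multiplicity attains its characteristic $0$ limit infinitely often. The answer is known to be yes in genus $0$ and $1$.

We treat bundles of rank two and even degree in genus $2$. If the Weierstrass points have Galois group $S_6$, then every semistable $V$ over $K$ with trivial determinant has strongly semistable reduction at a set of primes of lower density at least $5/16$. On an arbitrary curve of genus $2$ the lower density is at least $1/2$ for all $V$ outside a thin subset of the moduli space. The proofs rest on a Galois-theoretic obstruction that excludes instability of all Frobenius pull-backs at once. A similar obstruction gives a positive answer for a Zariski dense set of equivariant bundles on cyclic covers, in every rank.
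\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $X$ be a smooth projective curve in characteristic $p>0$, with absolute Frobenius $\frob$. A vector bundle $V$ on $X$ is \emph{strongly semistable} if $\frob^{e*}V$ is semistable for all $e\ge0$. Brenner \cite{brenner} and Trivedi \cite{trivedi} showed that Hilbert--Kunz multiplicities in graded dimension two measure the failure of this property for syzygy bundles. Teixeira's syzygy gap fractals \cite{teixeira} record that failure for certain families of rank two bundles, one characteristic at a time.

Now let $X$ and $V$ be defined over a number field $K$, with $V$ semistable. Call a prime $\pp$ of $K$ \emph{good} for $V$ if the reduction of $V$ at $\pp$ is strongly semistable. Miyaoka \cite[Problem 5.4]{miyaoka} asked whether there are always infinitely many good primes; see \cite{langer-survey} for a survey. The difficulty is that each prime imposes infinitely many conditions, one for each $e$.

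In genus $0$ and $1$ semistability implies strong semistability. In higher genus Brenner \cite{brenner-miyaoka} showed that the primes which are not good can have positive density, answering a question of Shepherd-Barron \cite{sb}. As far as we know, positive answers over number fields have been confined to special bundles. These are the bundles built from line bundles, finite monodromy or curves of genus at most $1$, and those whose Frobenius pull-backs can be computed explicitly, as with Han's theorem \cite{han} (see \cite{benoist,monsky}). In higher dimension, the results of Shepherd-Barron \cite{sb} and Langer \cite{langer} concern bundles that are not projectively flat, a case that does not arise for stable bundles on curves.

This paper deals with the first open case, that of rank two and genus $2$. Write $X$ as $z^2=f(x,y)$, with $f$ a squarefree binary sextic. Let $\iota$ be the hyperelliptic involution and $\omega$ the canonical bundle. We first show that over a finite field one arithmetic condition can replace the infinitely many geometric ones:

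\begin{bigthm}\label{thmA}
Let $X$ be a curve of genus $2$ over a finite field $\Bbbk$ of odd characteristic, and let $V$ be a semistable bundle on $X$ of rank two and even degree. Then $V$ is strongly semistable in each of the following cases.
\begin{enumerate}
\item $\det V\otimes\omega$ is not a square in $\Pic X$.
\item $\det V\cong\OO_X$, $\iota$ lifts to an involution of $V$ over $\Bbbk$, and $f$ has no factor of odd degree over $\Bbbk$.
\item $\det V\cong\OO_X$, $\iota$ does not lift to an involution of $V$ over $\Bbbk$, and $f$ has a factor of odd degree over $\Bbbk$.
\end{enumerate}
\end{bigthm}

Conditions of this kind are governed by Chebotarev's theorem. Say that a bundle on $X_{\bar K}$ is \emph{$K$-rational} if it is isomorphic to all its Galois conjugates over $K$. Bundles defined over $K$ are $K$-rational, and good primes make sense for any $K$-rational bundle, up to a finite set. Let $M_\Lambda$ be the moduli space of semistable rank two bundles with determinant $\Lambda$. If $\deg\Lambda$ is even, then $M_\Lambda$ becomes $\PP^3$ over $\bar K$ \cite{nr}, so it is $\PP^3_K$ as soon as it has a $K$-point. Our main result is the following.

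\begin{bigthm}\label{thmB}
Let $X$ be a curve of genus $2$ over a number field $K$, and let $\mathcal{G}\subseteq S_6$ be the Galois group of $f$. Let $V$ be a $K$-rational semistable bundle of rank two and even degree.
\begin{enumerate}
\item If $\mathcal{G}=S_6$ and $\det V$ is trivial, then the good primes for $V$ have lower density at least $5/16$.
\item If some element of $\mathcal{G}$ has only cycles of even length, and $\det V\otimes\omega$ has no $K$-rational square root, then the good primes for $V$ have positive lower density.
\item Let $\mathcal{G}$ be arbitrary, and let $\Lambda\in\Pic X$ have even degree. There is a thin subset of $M_\Lambda(K)$ such that the good primes have lower density at least $1/2$ for every $V$ with determinant $\Lambda$ outside that subset.
\end{enumerate}
\end{bigthm}

Almost all sextics have Galois group $S_6$. So on almost every curve of genus $2$ over $K$, Miyaoka's question has a positive answer at \emph{every} point of $M_{\OO}(K)=\PP^3(K)$. Thin subsets of $\PP^3(K)$ have density zero when points are ordered by height \cite[Section 3.4]{serre}, so on every curve of genus $2$ it has a positive answer at almost all such points. We do not settle the question in general, or even for all bundles in genus $2$; Remark \ref{limits} says what is left.

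The last result shows that obstructions of this kind exist in every rank. If $\gamma$ is an automorphism of $X$ of order $r$, a \emph{$\gamma$-bundle} is a vector bundle with a compatible action of $\langle\gamma\rangle$. Its \emph{type} consists of its rank, its degree, and the characters of the stabilizers on its fibers.

\begin{bigthm}\label{thmC}
Let $X$ be a smooth projective curve over $\bar{\mathbb{Q}}$, with an automorphism $\gamma$ of order $r\ge2$ fixing two points $P$ and $Q$. Let $\mathcal{M}$ be the moduli space of stable $\gamma$-bundles of rank $r$ and of a fixed type, for which $\gamma$ has $r$ distinct eigenvalues at $P$ and at $Q$. Then a Zariski dense set of bundles in $\mathcal{M}(\bar{\mathbb{Q}})$ have strongly semistable reduction at some prime above $p$, for each $p$ in a set of rational primes of positive lower density.
\end{bigthm}

The geometric ingredients are known. Rank two bundles of even degree in genus $2$ are projectively invariant under $\iota$ (see \cite{dr,heu-loray,kumar}). When Frobenius first destabilizes one with trivial determinant, it does so by a theta characteristic; this underlies the study of the Verschiebung in \cite{laszlo-pauly,osserman}. It is also a classical principle that a canonical destabilizing object is defined over the ground field \cite{kempf}. What we add is that the destabilizing line bundle of \emph{any} Frobenius pull-back singles out an element of one fixed set of $32$ elements, attached to $V$ itself. If the Galois group has no fixed point on that set, no pull-back can be unstable.

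In Section \ref{gaps} we show how the obstruction arises from the upper bound of \cite{teixeira}. In Section \ref{transversals} we construct the set of $32$ elements, and in Sections \ref{obstruction} and \ref{reduction} we prove Theorems \ref{thmA} and \ref{thmB}. Section \ref{HK} gives the consequences for Hilbert--Kunz multiplicities, and Section \ref{higher} contains the proof of Theorem \ref{thmC}.

Throughout, $q$ is a power of $p$, and stability refers to the algebraic closure of the ground field. $\PP(V)$ is the bundle of lines in the fibers of $V$. A fixed point of a permutation counts as a cycle of length $1$.

\section{Syzygy gaps and conjugate lines}\label{gaps}

This section is independent of the rest of the paper, but it contains the basic idea in elementary form. Let $\ell_1,\ldots,\ell_n$ be pairwise prime linear forms in $x,y$ over a field of characteristic $p$. Let $C=(F,G,H)$ be a \emph{cell}, that is, a triple of nonzero forms such that $F$, $G$ and $H\ell_1\cdots\ell_n$ have no common factor. For integers $0\le a_i\le q$, let $q\cdot\delta_C(\vv a/q)$ be the difference between the degrees of the two generating syzygies of $F^q$, $G^q$ and $H^q\ell_1^{a_1}\cdots\ell_n^{a_n}$. Write $\Xset_q$ for the set of these points $\vv a/q$, and $d$ for the taxi-cab distance. We use three facts from \cite{teixeira}.

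\begin{itemize}
\item (Sections 2 and 4.) The values of $\delta_C$ at adjacent points of $\Xset_q$ differ by exactly $1/q$, and $\delta_C$ has a $1$-Lipschitz extension $\delta_C^*$ to $[0,1]^n$. The integer $q\cdot\delta_C(\vv a/q)$ has the parity of $q(\deg F+\deg G+\deg H)+\sum a_i$.
\item (Theorem B.) If $\vv u$ is a local maximum of $\delta_C|_{\Xset_q}$, then $\delta_C^*(\vv t)=\delta_C(\vv u)-d(\vv t,\vv u)$ whenever $d(\vv t,\vv u)\le\delta_C(\vv u)$.
\item (Theorem C.) If $\vv a/q$ is a local maximum, $q>1$, and some $a_i$ is prime to $p$, then $\delta_C(\vv a/q)\le(n-2)/q$.
\end{itemize}

\begin{prop}
Let $\Bbbk$ be a finite field of odd characteristic, and let $f\in\Bbbk[x,y]$ be a squarefree sextic form with no factor of odd degree. Write $f=\ell_1\cdots\ell_6$ over $\bar\Bbbk$. Let $C$ be a cell defined over $\Bbbk$, with $\deg F+\deg G+\deg H$ odd, and let $\vv h=(\frac12,\ldots,\frac12)$. Then
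\[
\delta_C^*(\vv h)=\max\Bigl\{0,\ \max_{\vv c\in\{0,1\}^6}\delta_C(\vv c)-3\Bigr\}.
\]
\end{prop}

\begin{pf}
Each corner is at distance $3$ from $\vv h$, so the Lipschitz property gives the inequality $\ge$. For the other inequality we may assume $\delta_C^*(\vv h)>0$. Choose a point $\vv t$ of some $\Xset_q$ with $d(\vv t,\vv h)<\delta_C(\vv t)$. Walking uphill in $\Xset_q$ from $\vv t$, we reach a local maximum $\vv u$ with
\[
\delta_C(\vv u)\ge\delta_C(\vv t)+d(\vv t,\vv u)>d(\vv h,\vv u).
\]
By the second fact, the open ball of radius $\delta_C(\vv u)$ about $\vv u$ is the connected component of $\{\delta_C^*>0\}$ containing $\vv h$, and $\vv u$ is the only point where $\delta_C^*$ attains its maximum on it.

The Frobenius of $\Bbbk$ permutes the $\ell_i$ up to scalars, in cycles of even length. The corresponding permutation of coordinates preserves $\delta_C^*$ and $\vv h$, so it fixes $\vv u$. Suppose $\vv u$ is not a corner, and write $\vv u=\vv a/q'$ with $q'>1$ minimal. Then $\sum a_i$ is even, so $q'\delta_C(\vv u)$ is odd. But $q'$ is odd, so $d(\vv h,\vv u)\ge3/q'$, and the third fact gives $3<q'\delta_C(\vv u)\le4$. This is a contradiction. So $\vv u$ is a corner, and $\delta_C^*(\vv h)=\delta_C(\vv u)-3$.
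\qed
\end{pf}

The value of the fractal at $\vv h$ is thus determined by $64$ syzygy gaps with $q=1$. The point $\vv h$ corresponds to the double cover $z^2=f$, and we now carry the argument over to bundles on that curve.

\section{Transversals}\label{transversals}

In this section $k$ is an algebraically closed field of any characteristic other than $2$, and $X$ is a curve of genus $2$ over $k$. Let $\pi:X\to\PP^1$ be the quotient by $\iota$, and let $W$ be the set of the six Weierstrass points. For $S\subseteq W$ we write $\OO(S)$ for $\OO_X(\sum_{w\in S}w)$. We have $\omega\cong\pi^*\OO(1)\cong\OO_X(2w)$ for each $w\in W$, and $\OO(W)\cong\omega^3$.

\subsection{Linearizations}

A \emph{linearization} of a bundle $E$ is a lift of $\iota$ to an involution of $E$, linear on the fibers. It splits each fiber $E_w$, $w\in W$, into eigenspaces $E_w^+\oplus E_w^-$. The invariant part $E^+$ of $\pi_*E$ is a bundle on $\PP^1$ of the same rank as $E$. A computation in a local frame of eigenvectors gives an exact sequence
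\begin{equation}\label{sequence}
0\to\pi^*E^+\to E\to\bigoplus_{w\in W}E_w^-\to0.
\end{equation}
For a linearized line bundle $L$, put $S(L)=\{w\in W: L_w^-\ne0\}$. Then \eqref{sequence} gives
\begin{equation}\label{line}
L\equiv\OO(S(L))\ \text{ modulo powers of }\omega,\qquad \deg L\equiv|S(L)|\pmod 2.
\end{equation}

The next lemma is well known \cite{dr,heu-loray,kumar}. We prove it because we need it in every odd characteristic.

\begin{lem}\label{lift}
A stable rank two bundle $V$ with trivial determinant has exactly two linearizations, $\lambda$ and $-\lambda$. For each $w\in W$, both $V_w^+$ and $V_w^-$ are lines.
\end{lem}

\begin{pf}
Linearize $E=V\otimes\iota^*V$ by exchanging the factors. Then $E_w^+$ is the space of symmetric tensors in $V_w\otimes V_w$, and $\dim E_w^-=1$. By \eqref{sequence}, $E^+$ has rank $4$ and degree $-3$, so its Euler characteristic is $1$. Hence $E$ has a nonzero invariant section.

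The determinant identifies $V^*$ with $V$, so this section is a nonzero map $\lambda:\iota^*V\to V$. By stability $\lambda$ is an isomorphism. At $w\in W$ it is the contraction of a symmetric tensor with an alternating form, so it has trace $0$. Since $V$ is simple, $\lambda\circ\iota^*\lambda$ is a scalar, and we can rescale $\lambda$ to make that scalar $1$. The eigenvalues at $w$ are then $1$ and $-1$. Simplicity also shows that $\lambda$ is unique up to sign.
\qed
\end{pf}

\subsection{Odd and even transversals}

Let $V$ be a stable bundle of rank two and even degree. Choose a line bundle $N$ with $N^2\cong\det V$, and a linearization $\lambda$ of $V_0=V\otimes N^{-1}$. The eigenlines of $\lambda$ form a set $\Sigma(V)$ of twelve points of $\PP(V)=\PP(V_0)$, two over each $w\in W$.

\begin{defn}
A \emph{transversal} is a subset $T\subset\Sigma(V)$ with exactly one point over each $w\in W$. Let $S(T)$ be the set of $w$ over which $T$ contains the $(-1)$-eigenline. We call $T$ \emph{odd} or \emph{even} according to the parity of $|S(T)|$, and we set
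\[
M(T)=N\otimes\OO(S(T))\otimes\omega^{-\lfloor|S(T)|/2\rfloor}.
\]
\end{defn}

There are $32$ transversals of each parity. Two transversals have the same parity exactly when they differ over an even number of points of $W$. If $T$ is odd, then
\begin{equation}\label{root}
M(T)^2\cong\det V\otimes\omega.
\end{equation}

\begin{lem}\label{canonical}
The set $\Sigma(V)$, the parity of $T$, and the isomorphism class of $M(T)$ do not depend on $N$ or $\lambda$.
\end{lem}

\begin{pf}
The degree of $M(T)$ is determined by the parity of $T$, so for the last assertion we may work modulo powers of $\omega$. Replacing $\lambda$ by $-\lambda$ preserves $\Sigma(V)$ and replaces $S(T)$ by its complement. This changes neither the parity nor the class of $\OO(S(T))$.

Now replace $N$ by $N\otimes\eta$, where $\eta^2\cong\OO_X$. Since $\iota^*\eta\cong\eta^{-1}\cong\eta$, we can linearize $\eta$, and hence $V_0\otimes\eta^{-1}$. The eigenlines are unchanged, and $S(T)$ is replaced by its symmetric difference with $S(\eta)$. By \eqref{line}, $|S(\eta)|$ is even and $\OO(S(\eta))\equiv\eta$. So the parity is unchanged, and $M(T)$ is multiplied by $\eta^2$.
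\qed
\end{pf}

\subsection{Symmetries}

\begin{defn}
A \emph{symmetry} of $V$ is an automorphism $g$ of the scheme $X$, not necessarily $k$-linear, such that $g^*V\cong V$.
\end{defn}

A symmetry covers an automorphism of $k=H^0(X,\OO_X)$, so it commutes with $\iota$ and permutes $W$. The isomorphism $g^*V\cong V$ is unique up to a scalar, so the group of symmetries acts on $\PP(V)$. By Lemma \ref{canonical} it permutes $\Sigma(V)$ and preserves the parity of transversals, and $g^*M(T)\cong M(T)$ whenever $g$ fixes $T$.

Put $\epsilon(g)=1$ if $g$ has a cycle of odd length on $W$, and $\epsilon(g)=-1$ otherwise. If $\det V$ is trivial we take $N=\OO_X$. Then $g$ carries $\lambda$ to $\chi_V(g)\lambda$, where $\chi_V$ is a character with values $\pm1$.

\begin{lem}\label{sign}
If $\det V$ is trivial, then a symmetry $g$ fixes an odd transversal if and only if $\chi_V(g)=\epsilon(g)$.
\end{lem}

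\begin{pf}
Suppose $\chi_V(g)=1$. Then $g$ fixes $T$ exactly when $gS(T)=S(T)$. An invariant subset of $W$ of odd size exists exactly when $g$ has a cycle of odd length.

Suppose $\chi_V(g)=-1$. Then $g$ fixes $T$ exactly when $gS(T)$ is the complement of $S(T)$. Such a subset exists exactly when all cycles of $g$ have even length. It then has three elements, so $T$ is odd.
\qed
\end{pf}

\begin{lem}\label{local-global}
If each element of a group $\Gamma$ of symmetries fixes some transversal, then some transversal is fixed by all of $\Gamma$.
\end{lem}

\begin{pf}
No element of $\Gamma$ takes a point of $\Sigma(V)$ to the other point over the same $w$, because such an element fixes no transversal. So each $\Gamma$-orbit in $\Sigma(V)$ maps bijectively onto a $\Gamma$-orbit in $W$. Choose one orbit over each orbit in $W$, and take the union.
\qed
\end{pf}

\begin{lem}\label{half}
Suppose a symmetry $\rho$ exchanges the two points of $\Sigma(V)$ over each $w\in W$. Then, for every symmetry $g$, at least one of $g$ and $\rho g$ fixes no odd transversal.
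\end{lem}

\begin{pf}
Suppose $gT=T$ and $\rho gT'=T'$. Then $g$ maps the set of $w$ over which $T$ and $T'$ agree onto the set over which they differ. Both sets therefore have three elements, so $T$ and $T'$ have opposite parities.
\qed
\end{pf}

\section{An obstruction to Frobenius instability}\label{obstruction}

We keep the notation of Section \ref{transversals}, and assume that $k$ has odd characteristic $p$.

\begin{prop}\label{key}
Let $V$ be a stable bundle of rank two and even degree on $X$. If $V$ is not strongly semistable, then some odd transversal is fixed by every symmetry of $V$.
\end{prop}

\begin{pf}
Let $e\ge1$ be minimal such that $E=\frob^{e*}V$ is not semistable, and put $q=p^e$. Let $L\subset E$ be the maximal destabilizing line subbundle. Then $L_0=L\otimes N^{-q}$ is the maximal destabilizing subbundle of $E_0=\frob^{e*}V_0$, and $E_0/L_0\cong L_0^{-1}$.

We claim that $\deg L_0=1$. As a Frobenius pull-back, $E_0$ carries a canonical connection. If $L_0$ were horizontal, then by Cartier descent \cite[Theorem 5.1]{katz} it would come from a subbundle of positive degree of $\frob^{(e-1)*}V_0$, contradicting the choice of $e$. So the connection induces a nonzero $\OO_X$-linear map $L_0\to L_0^{-1}\otimes\omega$. Hence $0<2\deg L_0\le2$, which proves the claim.

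The absolute Frobenius commutes with $\iota$, so $\frob^{e*}\lambda$ is a linearization of $E_0$. Being unique, $L_0$ is preserved by it. So $L_0$ is linearized, its fibers over $W$ are eigenlines, and $|S(L_0)|$ is odd by \eqref{line}.

For each $w\in W$, the map $v\mapsto v\otimes1$ induces a bijection $\PP(V_w)\to\PP(E_w)$. Since $(\pm1)^q=\pm1$, it takes each eigenline of $\lambda$ to the eigenline of $\frob^{e*}\lambda$ with the same eigenvalue. The fibers of $L$ over $W$ therefore correspond to a transversal $T$ of $V$ with $S(T)=S(L_0)$. In particular $T$ is odd.

Finally, let $g$ be a symmetry of $V$. The absolute Frobenius commutes with every automorphism of the scheme $X$. So $g^*V\cong V$ induces $g^*E\cong E$, and the bijections above are compatible with $g$. This isomorphism takes $g^*L$ to $L$, by uniqueness. Hence $g$ fixes $T$.
\qed
\end{pf}

A rank two bundle that is semistable but not stable is an extension of two line bundles of equal degree. So are its Frobenius pull-backs, and so it is strongly semistable. In Theorems \ref{thmA} and \ref{thmB} we may therefore assume that $V$ is stable.

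\begin{potA}
Extend scalars to $k=\bar\Bbbk$. The Frobenius element $\sigma$ of $\Gal(k/\Bbbk)$ is a symmetry of $V$. Suppose $V$ is not strongly semistable. By Proposition \ref{key}, $\sigma$ fixes an odd transversal $T$.

The class of $M(T)$ is then Galois invariant. Since the Brauer group of $\Bbbk$ is trivial, it comes from a line bundle over $\Bbbk$, and \eqref{root} excludes case 1.

If $\det V$ is trivial, then $\chi_V(\sigma)=\epsilon(\sigma)$ by Lemma \ref{sign}. But $\chi_V(\sigma)=1$ exactly when $\lambda$ is defined over $\Bbbk$, and $\epsilon(\sigma)=1$ exactly when $f$ has a factor of odd degree. This excludes cases 2 and 3.
\qed
\end{potA}

\section{Reduction modulo primes}\label{reduction}

Let $X$ be a curve of genus $2$ over a number field $K$, and let $V$ be a $K$-rational stable bundle of rank two and even degree. The group $\Gamma_K=\Gal(\bar K/K)$ consists of symmetries of $V$, and it acts on $\Sigma(V)$ through a finite quotient.

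\begin{defn}
$\theta(V)$ is the proportion of elements of that quotient which fix no odd transversal.
\end{defn}

\begin{prop}\label{chebotarev}
With finitely many exceptions, a prime of $K$ is good for $V$ if its Frobenius class fixes no odd transversal. The good primes therefore have lower density at least $\theta(V)$.
\end{prop}

\begin{pf}
Choose a finite Galois extension $K'$ of $K$ over which $V$, $N$, $\lambda$ and the points of $\Sigma(V)$ are defined. For each $\sigma\in\Gal(K'/K)$ choose an isomorphism $\sigma^*V\cong V$ over $K'$. After inverting a suitable even integer $D$, the curve $X$ has a smooth model over $\OO_K[1/D]$, and all these data extend over $\OO_{K'}[1/D]$. Stability is an open condition, so we may assume that every reduction $V_\PPP$ is stable. The eigenlines extend to twelve disjoint sections, which identify $\Sigma(V)$ with $\Sigma(V_\PPP)$, preserving parities.

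Let $\PPP$ be a prime of $K'$ not dividing $D$ and unramified over $K$, with Frobenius element $\sigma$. Since $\sigma$ preserves $\PPP$, the isomorphism $\sigma^*V\cong V$ can be reduced modulo $\PPP$. Over the algebraic closure of the residue field this gives a symmetry of $V_\PPP$, which permutes $\Sigma(V_\PPP)=\Sigma(V)$ as $\sigma$ does. If $\sigma$ fixes no odd transversal, then $V_\PPP$ is strongly semistable by Proposition \ref{key}. The last assertion follows from Chebotarev's theorem.
\qed
\end{pf}

For part 3 of Theorem \ref{thmB}, and again in Section \ref{higher}, we use the following standard fact \cite{mehta-seshadri,seshadri}.

\begin{thm}[Seshadri]\label{moduli}
Let $\gamma$ be an automorphism of finite order of a smooth projective curve $X$ in characteristic $0$. The stable $\gamma$-bundles of a fixed type, if there are any, have a geometrically irreducible quasi-projective coarse moduli space.
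\end{thm}

Stability is tested here on $\gamma$-invariant subbundles. Irreducibility holds in every genus, because a $\gamma$-bundle of a given type amounts to a bundle of fixed rank and degree on $X/\langle\gamma\rangle$ with flags at the branch points.

\begin{potB}
By Proposition \ref{chebotarev} it suffices to bound $\theta(V)$ from below.

(1) By Lemma \ref{sign}, $\theta(V)$ is the proportion of $\sigma\in\Gamma_K$ with $\chi_V(\sigma)\ne\epsilon(\sigma)$. If $\chi_V$ does not factor through $\mathcal{G}$, this proportion is $1/2$. Otherwise $\chi_V$ is the trivial character or the sign character of $S_6$. The permutations with $\epsilon=-1$ have cycle type $(6)$, $(2,2,2)$ or $(4,2)$. There are $120$, $15$ and $90$ of these, and only the last kind are even permutations. So in the two cases
\[
\theta(V)=\frac{225}{720}=\frac5{16}\qquad\text{and}\qquad\theta(V)=\frac{(360-135)+90}{720}=\frac7{16}.
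\]

(2) Suppose $\theta(V)=0$. By Lemma \ref{local-global}, $\Gamma_K$ fixes a transversal $T_0$. If $T_0$ were odd, then $M(T_0)$ would be a $K$-rational square root of $\det V\otimes\omega$, by \eqref{root}. So $T_0$ is even. Take $\sigma\in\Gamma_K$ with only cycles of even length on $W$. Since $\theta(V)=0$, it fixes an odd transversal $T$. The set of $w$ over which $T$ and $T_0$ differ is then $\sigma$-invariant and of odd size, a contradiction.

(3) Let $U\subset M_\OO$ be the stable locus. Let $\widetilde U$ be the moduli space of pairs $(V_0,\lambda)$, with $V_0\in U$ and $\lambda$ a linearization. We claim that $\widetilde U$ is geometrically irreducible. Consider any linearized bundle of rank two and degree $0$ with eigenvalues $1$ and $-1$ at each $w$. By \eqref{line} its determinant is trivial. So Lemma \ref{lift} identifies $\widetilde U$ with an open subset of one of the spaces in Theorem \ref{moduli}, and the claim follows. Since $V_0$ is simple, the pairs $(V_0,\lambda)$ and $(V_0,-\lambda)$ are not isomorphic. Thus $\widetilde U\to U$ has degree $2$.

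Choose a finite extension $K'$ of $K$ over which this map, the points of $W$, and a square root $N$ of $\Lambda$ are defined. Twisting by $N^{-1}$ identifies $M_\Lambda$ with $M_\OO$ over $K'$. The image of $\widetilde U(K')$ is thin in $M_\OO(K')$. By \cite[Proposition 3.2.1]{serre}, its intersection with $M_\Lambda(K)$ is thin in $M_\Lambda(K)$.

Let $V$ lie outside this thin set, and put $V_0=V\otimes N^{-1}$. The pair $(V_0,\lambda)$ is not a $K'$-point of $\widetilde U$, so some $\rho\in\Gamma_{K'}$ carries $\lambda$ to $-\lambda$. As $\rho$ fixes $W$ pointwise, it exchanges the two points of $\Sigma(V)$ over each $w$. Lemma \ref{half} now gives $\theta(V)\ge1/2$.
\qed
\end{potB}

\begin{rem}
For trivial determinant the criterion is a quadratic residue symbol. The cover $\widetilde U\to U$ is defined over $K$, and it extends to a double cover of $\PP^3$ branched along the Kummer surface \cite[Theorem 2.1]{kumar}. It therefore has an equation $u^2=\kappa$, where $\kappa$ is a quartic form over $K$ defining that surface, and $\chi_V$ is the character of $K(\sqrt{\kappa(V)})$. So, with finitely many exceptions, $\pp$ is good for $V$ in either of two cases:
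\begin{itemize}
\item $\kappa(V)$ is a square modulo $\pp$, and $f$ has no factor of odd degree modulo $\pp$;
\item $\kappa(V)$ is not a square modulo $\pp$, and $f$ has such a factor.
\end{itemize}
\end{rem}

The same primes can be made to work for several bundles.

\begin{cor}
Suppose $\mathcal{G}\supseteq A_6$. Let $V_1,\ldots,V_m$ be semistable rank two bundles with trivial determinant, each rational over a solvable extension of $K$. Then infinitely many primes are good for all the $V_i$.
\end{cor}

\begin{pf}
The condition $\mathcal{G}\supseteq A_6$ is preserved by solvable extensions, so we may assume that the $V_i$ are $K$-rational. We may also assume that they are stable. Since $A_6$ is perfect, the commutator subgroup of $\Gamma_K$ contains an element $\sigma$ of cycle type $(4,2)$ on $W$. Then $\chi_{V_i}(\sigma)=1$ and $\epsilon(\sigma)=-1$ for every $i$. Now apply Lemma \ref{sign}, Proposition \ref{chebotarev}, and Chebotarev's theorem.
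\qed
\end{pf}

\begin{rem}\label{limits}
Our method says nothing about bundles of odd degree, or about bundles with $\theta(V)=0$. Any given $V$ has $\theta(V)=0$ over a large enough field. Having infinitely many good primes does not depend on the field, so Theorem \ref{thmB} should be applied over the smallest field available. For a bundle with $\theta(V)=0$ over that field, Miyaoka's question remains open.
\end{rem}

\section{Hilbert--Kunz multiplicities}\label{HK}

Let $Y$ be a geometrically integral plane curve of degree $d$ over a number field $K$, whose normalization $X$ has genus $2$. Let $L$ be the pull-back of $\OO(1)$ to $X$. Let $I$ be an ideal of finite colength in the homogeneous coordinate ring of $Y$, generated by three forms of degrees $d_1$, $d_2$, $d_3$. The syzygy bundle
\[
V=\ker\bigl(L^{-d_1}\oplus L^{-d_2}\oplus L^{-d_3}\to\OO_X\bigr)
\]
has rank two and determinant $L^{-d_1-d_2-d_3}$. For almost all $\pp$, the Hilbert--Kunz multiplicity of the reduction of $I$ is
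\begin{equation}\label{formula}
\eHK(I_\pp)=\frac d4\Bigl(2\sum_{i<j}d_id_j-\sum_id_i^2\Bigr)+\frac{l_\pp^2}{4d};
\end{equation}
see \cite[Corollary 4.4]{brenner}, \cite{trivedi} and \cite[Section 6.3]{teixeira}. Here $l_\pp=0$ if $V_\pp$ is strongly semistable. Otherwise $l_\pp=p^{-e}(\deg A-\deg B)$, where $0\to A\to\frob^{e*}V_\pp\to B\to0$ is the Harder--Narasimhan sequence of the first unstable pull-back.

If $V$ is unstable, then $l_\pp$ is the same for almost all $\pp$. If $V$ is semistable, then $e\ge1$ for almost all $\pp$, and the Cartier descent argument of Proposition \ref{key} gives $l_\pp\le2/p$. In either case $\eHK(I_\pp)$ has a limit $\eHK^\infty(I)$ as $p\to\infty$, which is a special case of \cite{trivedi-limit}.

\begin{cor}
Let $\mathcal{G}$ be the Galois group of the Weierstrass points of $X$.
\begin{enumerate}
\item If $\mathcal{G}=S_6$ and $d_1+d_2+d_3$ is even, then $\eHK(I_\pp)=\eHK^\infty(I)$ for a set of primes of lower density at least $5/16$.
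\item Suppose $d$ is even, some element of $\mathcal{G}$ has only cycles of even length, and $L\otimes\omega$ has no $K$-rational square root. Then the Hilbert--Kunz multiplicity of $Y_\pp$ at the irrelevant ideal equals its limit for a set of primes of positive lower density.
\end{enumerate}
\end{cor}

\begin{pf}
We may assume that $V$ is semistable. By \eqref{formula}, the limit is then attained at almost every good prime. In the first case $V\otimes L^{(d_1+d_2+d_3)/2}$ has trivial determinant, and Theorem \ref{thmB}(1) applies. In the second case $\det V=L^{-3}$ has even degree, and $\det V\otimes\omega$ differs from $L\otimes\omega$ by the square $L^{-4}$. So Theorem \ref{thmB}(2) applies.
\qed
\end{pf}

\section{Bundles of higher rank}\label{higher}

In higher rank the obstruction comes from the eigenvalues of an automorphism on a single fiber. Tensoring with a line bundle permutes those eigenvalues cyclically. We look for bundles on which a Galois automorphism acts in the same way.

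\begin{lem}\label{cyclic}
Let $X$ be a smooth projective curve over an algebraically closed field $k$ of characteristic $p$. Let $\gamma$ be an automorphism of $X$ of order $r$ prime to $p$, with a fixed point $P$. Let $V$ be a $\gamma$-bundle of rank $r$ such that $\gamma$ has $r$ distinct eigenvalues on $V_P$. Let $N$ be a $\gamma$-line bundle such that $\gamma$ acts on $N_P$ by a primitive $r$th root of unity $\zeta$.

Suppose $g$ is an automorphism of the scheme $X$ that commutes with $\gamma$ and fixes $P$ and $\zeta$, and that $g^*V\cong V\otimes N$ as $\gamma$-bundles. Then $V$ is strongly semistable.
\end{lem}

\begin{pf}
Fix $q=p^e$, and let $E\ne0$ be the first step of the Harder--Narasimhan filtration of $\frob^{e*}V$. By uniqueness $E$ is a $\gamma$-subbundle, and the isomorphism $g^*\frob^{e*}V\cong\frob^{e*}V\otimes N^q$ takes $g^*E$ to $E\otimes N^q$.

Let $Z$ be the set of eigenvalues of $\gamma$ on $E_P$. It is also the set of eigenvalues on $(g^*E)_P$, since $g$ fixes $P$ and the $r$th roots of unity. Hence $Z=\zeta^qZ$. As $\zeta^q$ is a primitive $r$th root of unity, $Z$ has $r$ elements. So $E$ has rank $r$, and $\frob^{e*}V$ is semistable.
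\qed
\end{pf}

\begin{potC}
We may assume $\mathcal{M}\ne\emptyset$. Let $\pi:X\to Y=X/\langle\gamma\rangle$ be the quotient map. Choose a line bundle $N_0$ on $Y$ with $N_0^r\cong\OO_Y(\pi(Q)-\pi(P))$, and give
\[
N=\OO_X(P-Q)\otimes\pi^*N_0
\]
its natural structure of $\gamma$-bundle. Then $N$ has degree $0$, and $N^r$ is the trivial $\gamma$-bundle. The automorphism $\gamma$ acts on $N_P$ and $N_Q$ by primitive $r$th roots of unity, and stabilizers act trivially on all other fibers. Tensoring with $N$ therefore preserves the given type. It defines an automorphism $\tau$ of $\mathcal{M}$ with $\tau^r=1$.

Let $K$ be a number field containing the $r$th roots of unity, over which $X$, $\gamma$, the ramification points of $\pi$, $N$, $\mathcal{M}$ and $\tau$ are defined. Choose a cyclic extension $K'/K$ of degree $r$. Let $\mathcal{M}'$ be the twist of $\mathcal{M}$ by the homomorphism $\Gal(K'/K)\to\langle\tau\rangle$ that sends a generator to $\tau$. By Theorem \ref{moduli}, $\mathcal{M}'$ is geometrically irreducible.

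Every nonempty open subset of $\mathcal{M}'$ has a closed point whose residue field is linearly disjoint from $K'$ over $K$. Indeed, after shrinking, the open set is finite \'etale over an open subset of an affine space. It stays irreducible over $K'$, so Hilbert's irreducibility theorem gives a $K$-point of the affine space whose fiber stays irreducible over $K'$.

Such points form a Zariski dense subset of $\mathcal{M}'(\bar K)=\mathcal{M}(\bar K)$. Let $V$ be one of them, with residue field $K_1$. The group $\Gal(\bar K/K_1)$ maps onto $\Gal(K'/K)$. So, by the definition of the twist, it contains an element $\sigma$ with $\sigma^*V\cong V\otimes N$ as $\gamma$-bundles.

Now spread out $V$ and this isomorphism over a finite Galois extension $K''$ of $K$, as in Proposition \ref{chebotarev}. At almost every prime of $K''$ whose Frobenius element over $K$ is $\sigma|_{K''}$, the reduction satisfies the hypotheses of Lemma \ref{cyclic}, and so it is strongly semistable. By Chebotarev's theorem these primes lie over a set of primes of $K$ of positive density, and hence over a set of rational primes of positive lower density.
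\qed
\end{potC}

\end{document}
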